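# Exact asymptotics for the average linear code and the average lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domb, Zamir and Feder showed that random linear codes have the same error *exponent* as codes with independent codewords. We show that the error *probabilities* agree up to a factor $1+O(e^{-cN})$, uniformly over all rates. This holds for every memoryless channel with input $\mathbb F_q$ outside an explicit class of erasure-like channels, for which we prove a different exact formula. For Loeliger's lattice ensemble we find the average error probability up to a factor $1+o(1)$, with no upper limit on the field size.

## 1. Setting and previous results

Logarithms are natural. The literature is cited from memory, and novelty is claimed to the best of my knowledge.

### Codes

Fix a memoryless channel with input alphabet $\mathbb F_q$ and densities $W(y|a)$ with respect to a σ-finite measure $\nu$. The output space is arbitrary. Discard outputs at which all the densities vanish.

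Let $M=q^K$. In the *linear ensemble*, message $u\in\mathbb F_q^K$ has codeword $x+uG$, where $x\in\mathbb F_q^N$ and $G\in\mathbb F_q^{K\times N}$ are independent and uniform. In the *independent ensemble*, the $M$ codewords are independent and uniform.

Write $P_{\rm lin}$ and $P_{\rm iid}$ for the average maximum-likelihood error probabilities. Ties either count as errors, as in [1], or are broken uniformly at random. Gallager's function is the concave function

$$E_0(\rho)=-\log\int r_\rho\,d\nu,\qquad r_\rho(y)=\Big(\frac1q\sum_aW(y|a)^{1/(1+\rho)}\Big)^{1+\rho},$$

and the critical rate is $E_0'(1)$.

The best previous results I know are these.

- Domb, Zamir and Feder [1] proved that $P_{\rm lin}$ has the random-coding exponent. Their use of de Caen's inequality in fact gives $P_{\rm RCU}/q\le P_{\rm lin}\le P_{\rm RCU}$, where $P_{\rm RCU}$ is the random-coding union bound of [3].
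- Refined random-coding estimates [4, 5, 6] then give the polynomial prefactor of $P_{\rm lin}$ under regularity conditions, but leave a constant-factor gap.
- Formulas accurate to $1+o(1)$ are known for $P_{\rm iid}$, notably from Gallager [2] and Honda [6].
- I know of such formulas for $P_{\rm lin}$ in two cases. For $q=2$ below the critical rate, triplewise independence lets the argument of [2] apply. For erasure channels, they follow from classical matrix-rank formulas.

### Lattices

Fix a noise variance $\sigma^2$ and a normalized log density $\delta<\delta^*=-\frac12\log(2\pi e\sigma^2)$. For a prime $p$, put

$$\beta=p^{K/N-1}e^{-\delta},\qquad L=\beta p,\qquad \chi=e^{2(\delta^*-\delta)}>1.$$

Loeliger's random lattice is $\beta\{m\in\mathbb Z^N:m\bmod p\in\operatorname{rowspan}G\}$, with $G$ uniform in $\mathbb F_p^{K\times N}$. Let $z\sim\mathcal N(0,\sigma^2I_N)$. Let $P_{\rm lat}$ be the probability that some nonzero lattice point is at least as close to $z$ as $0$ is.

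With $\Omega_N$ the volume of the unit ball, set

$$\mu(z)=e^{N\delta}\Omega_N|z|^N,\qquad P_{\rm ML}=\mathbb E\min(1,\mu),\qquad P_{\rm Poi}=\mathbb E(1-e^{-\mu}).$$

Here $P_{\rm ML}$ is Poltyrev's upper bound, whose asymptotics were found in [7]. Its exponent is denoted $E_r(\delta)$. The quantity $P_{\rm Poi}$ is the error probability of a Poisson constellation.

The lattice theorem of [1] says that $P_{\rm lat}$ has exponent $E_r(\delta)$ when

$$K=\lceil RN\rceil\ \ (0<R<1),\qquad L>4e^{-\delta}\Omega_N^{-1/N},\qquad \log p=o(N).\tag{1}$$

Its lower bound loses a factor $p$, which tends to infinity. For Haar-random lattices, Poisson approximation is classical (Rogers and Schmidt [8]), and I claim nothing new for that ensemble.

## 2. New results

Call $W$ a **coset channel** if, for almost every $y$, the function $W(y|\cdot)$ is constant on a coset of an additive subgroup $H_y\le\mathbb F_q$ and zero elsewhere. For prime $q$ these are just the erasure channels: each output reveals the input completely or not at all.

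**Theorem 1.** If $W$ is not a coset channel, there are $C,c>0$ depending only on $W$ such that, under either tie rule and for all $N,K\ge1$,

$$\left|\frac{P_{\rm lin}}{P_{\rm iid}}-1\right|\le Ce^{-cN}.$$

The bound is uniform in $K$, so it covers zero rate, the critical rate, and rates approaching capacity. Every asymptotic expansion of $P_{\rm iid}$ therefore holds for $P_{\rm lin}$, with the same leading constant and the same corrections of every polynomial order.

For a coset channel, the set $F=\{c\in\mathbb F_q:cH_y\subseteq H_y\text{ for a.e. }y\}$ is a subring of $\mathbb F_q$, hence a subfield. Put

$$Q=|F|,\qquad \phi_Q(t)=1-\prod_{j\ge1}(1-tQ^{-j}).$$

**Theorem 2.** Let $W$ be a coset channel and count ties as errors. There is $c>0$ such that, uniformly for $1\le K\le N$,

$$P_{\rm lin}=\big(1+O(e^{-cK})\big)\;\mathbb E\,\phi_Q\Big(q^{K-N}\prod_{i=1}^N|H_{y_i}|\Big),$$

where the $y_i$ are independent outputs under uniform input.

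For $F=\mathbb F_q$ this follows from the classical rank formula. The case of a proper subfield completes the picture for all channels.

**Corollary.** Count ties as errors, and let $(K/N)\log q\to R\in(0,E_0'(1))$. Let $P_{\rm UB}$ be the plain union bound, namely $M-1$ times the average pairwise error probability. Then $P_{\rm lin}/P_{\rm UB}$ converges exponentially fast to $1/(Q-1)$ for a coset channel, and to $1$ for every other channel.

In particular, Theorem 1 cannot be extended to all channels.

**Theorem 3.** Let $p$ and $K$ depend on $N$ in any way such that

$$\min(K,N-K)\to\infty,\qquad \beta^2\log N\to0,\qquad L^2/\log N\to\infty.\tag{2}$$

Then, with $\bar\Phi$ the standard Gaussian tail,

$$P_{\rm lat}\sim P_{\rm Poi}+2N\,\bar\Phi(L/2\sigma).\tag{3}$$

Moreover, $P_{\rm Poi}\sim\Gamma(3-\min(\chi,2))\,P_{\rm ML}$, and explicitly

$$P_{\rm Poi}\sim\begin{cases}
\dfrac{\Gamma(2-\chi)}{\chi-1}\,(\pi N)^{-\chi/2}\,e^{-N(\chi-1-\log\chi)/2},&1<\chi<2,\\[2mm]
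(8\pi N)^{-1/2}\,(2/e)^{N/2},&\chi=2,\\[1mm]
(2\pi N)^{-1/2}\,\big(4/(e\chi)\big)^{N/2},&\chi>2.
\end{cases}\tag{4}$$

This improves the lattice theorem of [1] in three ways.

- **It gives the exact prefactor.** Conditions (1) imply (2). They also give $L^2/(8\sigma^2N)\ge2\chi-o(1)$, and $2\chi>E_r(\delta)$. So $P_{\rm lat}$ is given by (4) throughout the range of [1].
- **It removes the condition $\log p=o(N)$.** By a diagonal argument, one may even let $p\to\infty$ before $N\to\infty$.
- **It locates the threshold for tightness.** If $L^2/(8\sigma^2N)\to b\in[0,\infty]$, the ensemble exponent is exactly $\min(E_r(\delta),b)$.

## 3. A sieve over linearly independent sets

The first step is an inclusion–exclusion formula that uses only linearly independent sets of messages, on which the two ensembles agree. The idea goes back to Whitney's broken-circuit cancellation and Schmidt's sieve for random lattices [8].

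Let $f:\mathbb F_q^N\to[0,1]$ be nonzero, and put

$$\alpha=q^{-N}\sum_df(d),\qquad\lambda=(M-1)\alpha.$$

Take independent uniform labels $\tau_u\in[0,1]$, and define

$$S=\{u\ne0:\tau_u<f(uG)\},\qquad h=\Pr(S\ne\emptyset).$$

If the vectors $uG$ are replaced by independent uniform vectors, $h$ becomes $h_0=1-(1-\alpha)^{M-1}$. Both $h$ and $h_0$ are at most $\min(1,\lambda)$, and $h_0\ge1-e^{-\lambda}\ge\frac12\min(1,\lambda)$.

Let $D_1,D_2,\dots$ be independent with law proportional to $f$. Define

$$\Delta_k=\sum_{c\in\mathbb F_q^k\setminus\{0,e_1,\dots,e_k\}}\mathbb E f(c_1D_1+\dots+c_kD_k),$$

where the $e_i$ are the standard basis vectors.

**Lemma 1.** For every real $T\ge1$ and integer $n\ge1$,

$$|h-h_0|\le\min(1,\lambda)\Big[e^{-T}+\frac{2T^n}{n!}+\sum_{k=1}^{n-1}\frac{T^k}{k!}(\Delta_k+q^k\alpha)\Big].$$

*Proof.* Let $I_k$ count the linearly independent $k$-subsets of $S$. Let $I_k'$ count those whose span contains a further element of $S$. We claim that

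$$\Big|\mathbf 1_{S=\emptyset}-\sum_{k=0}^n(-1)^kI_k\Big|\le I_n+\sum_{k=1}^{n-1}I_k'.$$

This is clear if $S$ is empty. Otherwise fix $v\in S$. Adding or removing $v$ pairs off independent sets of opposite parity. An unpaired set omits $v$, and either has size $n$ or has $v$ in its span. This proves the claim.

Linearly independent messages have independent uniform images under $G$. So $\mathbb EI_k$ is the same in both models, and is at most $\lambda^k/k!$. A union bound over the further element shows that $\mathbb EI'_k$ is at most $\Delta_k\lambda^k/k!$ in the linear model, and at most $q^k\alpha\lambda^k/k!$ in the independent model. Hence

$$|h-h_0|\le\eta(\lambda),\qquad\text{where}\quad\eta(t)=\frac{2t^n}{n!}+\sum_{k=1}^{n-1}\frac{t^k}{k!}(\Delta_k+q^k\alpha).$$

If $\lambda\le T$, then $\eta(\lambda)\le\min(1,\lambda)\eta(T)$, and we are done.

If $\lambda>T$, apply the last bound to $(T/\lambda)f$. This replacement does not increase $h$, $h_0$, $\alpha$ or $\Delta_k$. It follows that the original $h$ and $h_0$ both lie in $[1-e^{-T}-\eta(T),\,1]$. ∎

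Define

$$\varepsilon_1=\max_{c\ne0,1}\mathbb Ef(cD_1),\qquad
\varepsilon_2=\max_{c_1,c_2\ne0,\ b\in\mathbb F_q^N}\mathbb Ef(c_1D_1+c_2D_2+b),$$

and $\varepsilon=\max(\varepsilon_1,\varepsilon_2)\le1$. An empty maximum is $0$.

Averaging over $b$ gives $\alpha\le\varepsilon_2$. Each term of $\Delta_k$ is at most $\varepsilon$: if two coefficients are nonzero, condition on the remaining $D_i$. In Lemma 1, take $T=1+\frac{\log(1/\varepsilon)}{q+1}$ and let $n\to\infty$. The bracket is then at most $e^{-T}+2\varepsilon e^{qT}$, so

$$|h-h_0|\le3e^q\min(1,\lambda)\,\varepsilon^{1/(q+1)}.\tag{5}$$

## 4. Proof of Theorem 1

By symmetry, assume that message $0$ is sent. Its codeword is $x$, and $(x,y)$ is independent of $G$.

If ties count as errors, put $\tau=1$. Otherwise break ties in favour of the smallest label and put $\tau=\tau_0$. Given $(x,y,\tau)$, let $f(d)$ be $1$, $\tau$ or $0$ according as $W^N(y|x+d)$ is greater than, equal to, or less than $W^N(y|x)$. Then

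$$P_{\rm lin}=\mathbb Eh,\qquad P_{\rm iid}=\mathbb Eh_0.$$

Steps 1 and 2 below hold for every channel.

### Step 1. Gallager's change of measure

For $\rho\ge0$ and an output letter $y$, let $V_y$ be the probability vector proportional to $W(y|\cdot)^{1/(1+\rho)}$. For words, write $V_y(x)=\prod_iV_{y_i}(x_i)$.

Under $\mathbb P_\rho$, let the pairs $(x_i,y_i)$ be independent with density $e^{E_0(\rho)}r_\rho(y)V_y(a)$. The label $\tau$ stays independent with its original law. Put

$$\Lambda=\frac{Mq^{-N}}{V_y(x)},\qquad B_\rho=M^\rho e^{-NE_0(\rho)}.$$

Where $W(y|a)>0$, we have $q^{-1}W(y|a)\,(qV_y(a))^{-\rho}=r_\rho(y)V_y(a)$. Therefore

$$\mathbb E[\Lambda^\rho g]=B_\rho\,\mathbb E_\rho g\qquad\text{for all }g=g(x,y,\tau)\ge0.\tag{6}$$

Direct differentiation gives $\partial_\rho\log r_\rho(y)=H(V_y)-\log q\in[-\log q,0]$, where $H(\cdot)$ is entropy. Thus $r_\rho\le r_0$, we may differentiate under the integral, and

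$$\partial_\rho\log B_\rho=\mathbb E_\rho\log\Lambda.\tag{7}$$

From now on, $\rho$ minimizes $B_\rho$ over $[0,1]$, and $B$ is the minimum.

### Step 2. A uniform lower bound on $P_{\rm iid}$

Let $w=V_y(x)\sum_df(d)$ and $\ell=2+N\log q$. Since $f(d)>0$ implies $V_y(x+d)\ge V_y(x)$, we have $w\le1$. Also $\lambda=(1-1/M)w\Lambda$, so

$$w\Lambda/2\le\lambda\le\Lambda.$$

We claim that

$$\mathbb P_\rho(w\le t^2)\le t\ell\qquad(t>0).\tag{8}$$

The argument is the harmonic-sum device from Arıkan's guessing inequality [9]. Fix $y$ and list the words in order of decreasing $V_y$. If $x$ is the $j$th word, then $\sum_d f(d)\ge\tau j$. So $w\le t^2$ forces $\tau\le t$ or $V_y(x)\le t/j$. These events have total probability at most $t+t\sum_{j\le q^N}1/j\le t\ell$.

The function $\psi(t)=\min(0,t)-\rho t$ is 1-Lipschitz. Let $m=\mathbb E_\rho\log\Lambda$. By (7), $m=0$ if $0<\rho<1$, while $m\ge0$ if $\rho=0$ and $m\le0$ if $\rho=1$. In each case $\psi(m)=0$.

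Since $v\log^2v\le1$ on $[0,1]$, we have $\operatorname{Var}_\rho\log\Lambda\le qN$. By Chebyshev's inequality and (8), with $\mathbb P_\rho$-probability at least $1/2$ we have both

$$\psi(\log\Lambda)\ge-2\sqrt{qN}\qquad\text{and}\qquad w\ge(4\ell)^{-2}.$$

Using (6),

$$P_{\rm iid}\ge\tfrac14\mathbb E[w\min(1,\Lambda)]=\tfrac B4\,\mathbb E_\rho\big[we^{\psi(\log\Lambda)}\big]\ge\frac{B\,e^{-2\sqrt{qN}}}{128\,\ell^2}.\tag{9}$$

### Step 3. A strict single-letter inequality

For a probability vector $V$ on $\mathbb F_q$, let

$$\kappa(V)=\max_{c_1,c_2\ne0,\ b}\ \sum_{a,a'}\big[V(a)V(a')V(c_1a+c_2a'+b)\big]^{2/3}.$$

The next lemma is a case of Young's convolution inequality and its equality condition (compare Fournier [10]).

**Lemma 2.** We have $\kappa(V)\le1$. Equality forces $V$ to be uniform on a coset of an additive subgroup.

*Proof.* Call the three factors $v_1,v_2,v_3$. By the AM–GM inequality,

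$$(v_1v_2v_3)^{2/3}\le\tfrac13(v_1v_2+v_1v_3+v_2v_3).$$

Any two of the three arguments range bijectively over $\mathbb F_q^2$, so the right side sums to $1$.

Equality forces $v_1=v_2=v_3$ whenever $a$ and $a'$ lie in the support $A$ of $V$. So $V$ is uniform on $A$, and $c_1A+c_2A+b\subseteq A$.

Fix $a_0\in A$ and put $A_i=c_i(A-a_0)$. The set $A_1+A_2$ contains both $A_1$ and $A_2$, and has at most $|A|$ elements. Hence $A_1=A_2=A_1+A_2$. So $A_1$ is a subgroup, and $A=a_0+c_1^{-1}A_1$. ∎

Now suppose $W$ is not a coset channel. Lemma 2 gives $\mathbb E_\rho\kappa(V_{y_1})<1$ for every $\rho\in[0,1]$. This expectation is continuous in $\rho$ by dominated convergence. Its maximum $\theta$ over $[0,1]$ therefore satisfies $0<\theta<1$, and depends only on $W$.

### Step 4. Linear dependencies are exponentially rare

Write $V=V_y$, $v=V(x)$ and $\kappa_y=\prod_i\kappa(V_{y_i})$. We have $f(d)\le(V(x+d)/v)^{2/3}$. Inserting this bound and factoring over coordinates gives

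$$w^2\varepsilon_2=v^2\max_{c_1,c_2,b}\sum_{d,d'}f(d)f(d')f(c_1d+c_2d'+b)\le\kappa_y.$$

For $c\ne0,1$, the same bound gives

$$w\,\mathbb E_{D_1}f(cD_1)=v\sum_df(d)f(cd)\le V(x)^{-1/3}\sum_{x'}\big[V(x')\,V((1-c)x+cx')\big]^{2/3}.$$

Under $\mathbb P_\rho$, the law of $x$ given $y$ is $V$. Since $c$ and $1-c$ are nonzero, the average of the right side over $x\sim V$ is at most $\kappa_y$.

Summing these estimates and using $w\le1$ gives $\mathbb E_\rho[w^2\varepsilon]\le q\theta^N$. By (8) with $t=\theta^{N/5}$,

$$\mathbb E_\rho\varepsilon\le t\ell+t^{-4}q\theta^N=(\ell+q)\theta^{N/5}.$$

Now use (5), the bound $\min(1,\lambda)\le\Lambda^\rho$, identity (6) and Jensen's inequality:

$$|P_{\rm lin}-P_{\rm iid}|\le3e^qB\,(\mathbb E_\rho\varepsilon)^{1/(q+1)}.$$

Dividing by (9),

$$\left|\frac{P_{\rm lin}}{P_{\rm iid}}-1\right|\le384\,e^q\ell^2e^{2\sqrt{qN}}\big[(\ell+q)\theta^{N/5}\big]^{1/(q+1)}.$$

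This proves Theorem 1 with any $c<\frac{\log(1/\theta)}{5(q+1)}$. ∎

## 5. Proofs of Theorem 2 and the Corollary

### Proof of Theorem 2

Condition on $(x,y)$. Here $f=\mathbf 1_H$ with $H=\prod_iH_{y_i}$, and $\Lambda=M|H|q^{-N}$ is an integer power of $Q$. The set $U=\{u:uG\in H\}$ is an $F$-subspace with $|U|\ge\Lambda$. An error occurs exactly when $U\ne\{0\}$.

If $\Lambda>1$, then $h=1=\phi_Q(\Lambda)$. So suppose $\Lambda\le1$.

Let $X_k=\prod_{i=0}^{k-1}(|U|-Q^i)$ be the number of ordered $F$-independent $k$-tuples in $U$. Let $b_k=\prod_{i=1}^k(Q^i-1)\ge2^{\binom k2}$. Induction on $n$ gives

$$\sum_{k=0}^n\frac{(-1)^kX_k}{b_k}=\prod_{i=1}^n\frac{Q^i-|U|}{Q^i-1}.$$

The product equals $1$ if $|U|=1$. Otherwise it is zero or has sign $(-1)^n$. Thus $\mathbf 1_{U=\{0\}}$ lies between any two consecutive partial sums.

Euler's identity states that

$$1-\phi_Q(\Lambda)=\sum_{k\ge0}(-\Lambda)^k/b_k.$$

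This series alternates with nonincreasing terms, so its sum also lies between consecutive partial sums.

We now compare $\mathbb E_GX_k$ with $\Lambda^k$ for $k\ge1$. Let

$$\varepsilon'=\max_{c\notin F}\frac{|H\cap c^{-1}H|}{|H|}.$$

Tuples independent over $\mathbb F_q$ contribute between $\Lambda^k(1-q^k/M)$ and $\Lambda^k$.

Any other $F$-independent tuple has $\mathbb F_q$-rank $r$ with $1\le r<k$. It is specified by the positions of a basis (at most $2^k$ choices in total), the coefficients of the other vectors (at most $q^{k^2}$ choices), and the basis vectors (at most $M^r$ choices). Some coefficient $c$ lies outside $F$.

For any $b$, the set $\{d\in H:cd+b\in H\}$ is empty or a coset of $H\cap c^{-1}H$. So such a tuple lies in $U$ with probability at most $(\Lambda/M)^r\varepsilon'$. Consequently

$$|\mathbb E_GX_k-\Lambda^k|\le\Lambda q^{2k^2}(\varepsilon'+1/M).$$

Since $\sum_{k\ge1}1/b_k<2$, we obtain, for all $n\ge1$ and every value of $\Lambda$,

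$$|h-\phi_Q(\Lambda)|\le2\min(1,\Lambda)\Big[2^{-\binom n2}+q^{2n^2}(\varepsilon'+1/M)\Big].\tag{10}$$

For each $c\notin F$, the ratio $|H_y\cap c^{-1}H_y|/|H_y|$ is less than $1$ on a set of outputs of positive measure. By independence and continuity in $\rho$, there is $\theta'<1$, depending only on $W$, with $\mathbb E_\rho\varepsilon'\le q\theta'^N$. Using (6), (9) and $P_{\rm iid}\le\mathbb E\min(1,\Lambda)$,

$$\mathbb E[\min(1,\Lambda)\varepsilon']\le Bq\theta'^N\le Ce^{-c'N}\,\mathbb E\min(1,\Lambda).$$

Also $\min(1,\Lambda)\le Q\phi_Q(\Lambda)$. Averaging (10) therefore gives relative error

$$O\Big(2^{-\binom n2}+q^{2n^2}(e^{-c'N}+q^{-K})\Big).$$

Take $n=\lceil\eta\sqrt K\rceil$ with a small fixed $\eta>0$, and use $K\le N$. ∎

### Proof of the Corollary

We have $P_{\rm UB}=\mathbb E\lambda\ge P_{\rm iid}$. By concavity of $E_0$, $B=B_1$ for large $N$. Also, for a fixed $\rho'\in(1,2]$ close to $1$, we have $B_{\rho'}\le e^{-cN}B_1$.

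As in [2], Bonferroni's inequality gives $|h_0-\lambda|\le\min(\lambda,\lambda^2)\le\lambda^{\rho'}$. By (6) at $\rho'$, the mean of this is at most $B_{\rho'}$. By (9), that is exponentially smaller than $P_{\rm iid}$. So $P_{\rm iid}/P_{\rm UB}\to1$ exponentially fast, and Theorem 1 settles the non-coset case.

For a coset channel, $\lambda=(1-1/M)\Lambda$ and

$$\big|\phi_Q(\Lambda)-\Lambda/(Q-1)\big|\le\min(\Lambda,\Lambda^2).$$

This is Bonferroni's inequality for $\Lambda\le1$, and is immediate for $\Lambda\ge Q$. The same estimate and Theorem 2 finish the proof. ∎

## 6. Proof of Theorem 3

Besides Poisson summation and Minkowski's theorem, we use two standard facts.

- **(A)** (Graham–Vaaler [11].) For every $\eta>0$ there are continuous integrable functions $\psi_\pm$ with compactly supported Fourier transforms such that $\psi_-(t)\le e^t\mathbf 1_{t\le0}\le\psi_+(t)$ and $\int(\psi_+-\psi_-)<\eta$.
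- **(B)** If $\vartheta$ is uniform on the unit sphere of $\mathbb R^N$, then $\Pr(\vartheta_1\ge t)\le e^{-Nt^2/2}$ for $t\ge0$.

### Step 1. Evaluating $P_{\rm Poi}$ and $P_{\rm ML}$

Put $n=N/2$ and $X=|z|^2/2\sigma^2$, so that $X\sim\mathrm{Gamma}(n)$. Then $\mu=(X/x_*)^n$, where $x_*^n=(e\chi)^n\Gamma(n+1)$. Stirling's formula gives

$$x_*=\chi n+\tfrac\chi2\log(\pi N)+o(1).$$

Let $\phi(t)$ be either $1-e^{-t}$ or $\min(1,t)$. Substituting $X=x_*e^{t/n}$,

$$\mathbb E\phi(\mu)=(e\chi)^ne^{-x_*}\int_{\mathbb R}\phi(e^t)\exp\big(t-x_*(e^{t/n}-1)\big)\,dt.$$

Suppose $1<\chi<2$. Since $e^{t/n}-1\ge t/n$, the integrand is at most $e^{-\eta|t|}$ for some $\eta>0$ and all large $N$. The integral therefore tends to $\int\phi(e^t)e^{-(\chi-1)t}dt$. For the two choices of $\phi$, this equals

$$\frac{\Gamma(2-\chi)}{\chi-1}\qquad\text{and}\qquad\frac1{(\chi-1)(2-\chi)}.$$

Suppose $\chi\ge2$. Write $\mathbb E\phi(\mu)=\mathbb E\mu\cdot\mathbb E'[\phi(\mu)/\mu]$, where $X\sim\mathrm{Gamma}(N)$ under $\mathbb E'$. Here

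$$\mathbb E\mu=\frac{\Gamma(2n)}{\Gamma(n)\Gamma(n+1)(e\chi)^n}\sim(2\pi N)^{-1/2}\Big(\frac4{e\chi}\Big)^{N/2}.$$

If $\chi>2$, then $\mu\to0$ in probability under $\mathbb E'$, so the second factor tends to $1$. If $\chi=2$, then $N^{-1/2}\log\mu$ has a nondegenerate centred normal limit, so that factor tends to $1/2$.

This proves (4) and the stated ratio, and recovers the asymptotics of $P_{\rm ML}$ from [7]. In particular, $P_{\rm Poi}\asymp P_{\rm ML}\ge e^{-O(N)}$.

### Step 2. Counting grid points in a ball

Fix $0<s_1<s_2$. All estimates below are uniform for $s\in[s_1,s_2]$. Put $J=J(s)=\sqrt{2\pi e}\,s/\beta$.

**Lemma 3.** Uniformly in $z\in\mathbb R^N$, the number of $\xi\in\beta\mathbb Z^N-z$ with $|\xi|\le s\sqrt N$ is

$$(1+o(1))\frac{J^N}{\sqrt{\pi N}}=(1+o(1))\,\beta^{-N}\Omega_N(s\sqrt N)^N.$$

All but an $o(1)$ fraction of these points lie in $(-L/2,L/2)^N$.

*Proof.* We use theta functions, as in Mazo and Odlyzko [12], and the usual smoothing proof of a local limit theorem.

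For $\zeta$ in a compact subset of $\{\operatorname{Re}\zeta>0\}$, Poisson summation gives, uniformly in $w\in\mathbb R$,

$$\frac{\beta}{\sqrt{2\pi}\,s}\sum_{m\in\mathbb Z}e^{-\zeta(\beta m-w)^2/2s^2}=\zeta^{-1/2}\big(1+O(e^{-c/\beta^2})\big)=\zeta^{-1/2}\big(1+o(1/N)\big).\tag{11}$$

Let $t(\xi)=|\xi|^2/2s^2-N/2$. Let $\omega$ be the finite measure with a mass $J^{-N}e^{-t(\xi)}$ at $t(\xi)$ for each $\xi\in\beta\mathbb Z^N-z$. The required count is $J^N\int_{t\le0}e^t\,d\omega$. By (11), uniformly for bounded $u$,

$$\int e^{iut}d\omega(t)=(1+o(1))\,e^{-iuN/2}(1-iu)^{-N/2}.$$

At $u=v/\sqrt N$ this tends to $e^{-v^2/4}$, and it is $O(e^{-cv^2})$ as long as $u$ is bounded. Fourier inversion and dominated convergence give $\sqrt{\pi N}\int\psi_\pm\,d\omega\to\int\psi_\pm$ for the functions in (A). Letting $\eta\to0$ proves the count.

The number of counted points with $|\xi_j|\ge L/2$ is at most

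$$\sum_\xi e^{-t(\xi)}e^{(\xi_j^2-L^2/4)/4s^2}=O\big(J^Ne^{-L^2/16s^2}\big),$$

again by (11). Summing over $j$ gives a fraction $O(N^{3/2}e^{-L^2/16s^2})=o(1)$. ∎

### Step 3. Reduction to the sieve

Let $A_z=\{m\bmod p:\ m\in\mathbb Z^N,\ |\beta m-z|\le|z|\}$. When $G$ has full rank, the error event is $\mathcal E_1\cup\mathcal E_2$, where

$$\mathcal E_1=\{\|z\|_\infty\ge L/2\},\qquad \mathcal E_2=\{uG\in A_z\text{ for some }u\ne0\}.$$

The event $\mathcal E_1$ accounts for the sublattice $L\mathbb Z^N$. Rank deficiency has probability at most $p^{K-N}=(\beta e^\delta)^N=o(P_{\rm ML})$, so it can be ignored.

Use the notation of Section 3 with $q=p$ and $f=\mathbf 1_{A_z}$. Then $h=\Pr(\mathcal E_2\mid z)$.

Let $\mathcal R=\{z:s_1<|z|/\sqrt N\le s_2\}$. For $|z|\le s_1\sqrt N$, Lemma 3 shows that both $\lambda$ and $\mu$ are $O((e^\delta\sqrt{2\pi e}\,s_1)^N)$. The exponential decay rate of $\Pr(|z|>s_2\sqrt N)$ tends to infinity with $s_2$. We can therefore fix $s_1$ and $s_2$, with $\log(s_2/s_1)$ an integer, so that $z\notin\mathcal R$ contributes $o(P_{\rm ML})$ to each of $\Pr(\mathcal E_2)$, $P_{\rm Poi}$ and $P_{\rm ML}$.

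Points of the open cube in Lemma 3 are distinct modulo $L$. So, uniformly on $\mathcal R$ and with $s=|z|/\sqrt N$,

$$|A_z|\sim J^N/\sqrt{\pi N},\qquad\lambda\sim\mu,\qquad\alpha\le(C/L)^N,\qquad h_0\sim1-e^{-\mu}.\tag{12}$$

Let $\Pi$ be the probability measure on $\mathcal R$ with density proportional to $\min(1,\mu(z))e^{-|z|^2/2\sigma^2}$. The next two steps prove that

$$\mathbb E_\Pi[\Delta_k+p^k\alpha]\to0\qquad\text{for each fixed }k.\tag{13}$$

### Step 4. Each dependency is exponentially unlikely

For $w\in\mathbb R$ and $a\in\mathbb F_p$, put

$$g_w(a)=\sum_{m\equiv a\ (\mathrm{mod}\ p)}e^{-(\beta m-w)^2/3s^2}.$$

If $|z|\le s\sqrt N$, then

$$\mathbf 1_{A_z}(d)\le e^{N/3}\prod_jg_{z_j}(d_j).\tag{14}$$

We claim that, uniformly in $w_1,w_2,w_3$ and nonzero $c_1,c_2$,

$$e\sum_{a,a'}g_{w_1}(a)\,g_{w_2}(a')\,g_{w_3}(c_1a+c_2a')\le\Big(\frac{\sqrt3}2+o(1)\Big)J^2.\tag{15}$$

By Poisson summation, $g_w(a)=\sum_{j\in\mathbb F_p}\gamma_w(j)e^{2\pi ija/p}$, where

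$$\gamma_w(j)=\frac{\sqrt{3\pi}\,s}L\sum_{m\equiv j}e^{-3\pi^2s^2m^2/L^2}e^{-2\pi imw/L}.$$

Thus $|\gamma_w|\le\gamma_0$, and $\gamma_0$ is even. By Hölder's inequality, the sum in (15) satisfies

$$p^2\sum_j\gamma_{w_1}(-c_1j)\gamma_{w_2}(-c_2j)\gamma_{w_3}(j)\le p^2\sum_j\gamma_0(j)^3=\sum_{a,a'}g_0(a)g_0(a')g_0(a+a').$$

The last expression unfolds to

$$\sum_{m\in\mathbb Z}\ \sum_{t,t'\in\beta\mathbb Z}e^{-(t^2+t'^2+(t+t'+mL)^2)/3s^2}.$$

Shifting $t$ and $t'$ by $mL/3$ extracts a factor $e^{-m^2L^2/9s^2}$. These factors sum to $1+o(1)$. The remaining sum is a Riemann sum on a shifted grid, and is uniformly asymptotic to

$$\beta^{-2}\iint e^{-(t^2+t'^2+(t+t')^2)/3s^2}\,dt\,dt'=\sqrt3\,\pi s^2/\beta^2.$$

This proves (15).

A shift $b$ can be absorbed into $w_3$. Since $\sqrt3/2<0.9$, estimates (12), (14) and (15) give, for large $N$,

$$\varepsilon_2\le0.9^N\qquad\text{on }\mathcal R.\tag{16}$$

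Next fix $c\ne0,1$, and let $n_c(z)=\#\{d\in A_z:cd\in A_z\}$. By (14) and the bound $\mathbf 1_{|z|\le s\sqrt N}\le e^{N/3-|z|^2/3s^2}$,

$$\int_{|z|\le s\sqrt N}n_c(z)\,dz\le\Big[e\int_{\mathbb R}e^{-w^2/3s^2}\sum_ag_w(a)g_w(ca)\,dw\Big]^N.$$

Splitting $\mathbb R$ into translates of $[0,\beta)$ turns the inner integral into

$$\int_0^\beta\sum_{a,a'}g_w(a')\,g_w(a+a')\,g_w(ca+a')\,dw.$$

Since $ca+a'=c(a+a')+(1-c)a'$, estimate (15) bounds the bracket by $(\sqrt3/2+o(1))\beta J^2$.

The shell $e^{-1/N}s<|z|/\sqrt N\le s$ has volume $\asymp(\beta J)^N/\sqrt N$, and on it $|A_z|\asymp J^N/\sqrt N$. So the mean of $n_c/|A_z|$ over the shell is $O(0.9^N)$. The set $\mathcal R$ is a disjoint union of such shells, and the density of $\Pi$ varies by a bounded factor on each. Hence, uniformly in $c\ne0,1$,

$$\mathbb E_\Pi\Pr(cD_1\in A_z\mid z)=O(0.9^N).\tag{17}$$

### Step 5. Only boundedly many dependencies matter

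This step removes the upper limit on $p$.

For $c\in\mathbb F_p$, the planar lattice $\{(m,m')\in\mathbb Z^2:m'\equiv cm \pmod p\}$ has determinant $p$. Let $\operatorname{ht}(c)$ be the length of its shortest nonzero vector. By Minkowski's theorem, $\operatorname{ht}(c)\le\sqrt{2p}$, which is less than $p$ for large $N$ because $p=L/\beta\to\infty$.

A shortest vector therefore has $m\not\equiv0$, and so determines $c$. Thus at most $9t^2$ elements $c$ have $\operatorname{ht}(c)\le t$, for any $t\ge1$.

The planar lattice lies on parallel lines at distance $p/\operatorname{ht}(c)$, with spacing $\operatorname{ht}(c)$ along each line. The sum of $e^{-x^2/3s^2}$ over an arithmetic progression of step $t$ is at most $1+\sqrt{3\pi}\,s/t$. Using also $\operatorname{ht}(c)^2\le2p$,

$$\sum_ag_w(a)g_{w'}(ca)\le\Big(1+\frac C{\beta\operatorname{ht}(c)}\Big)\Big(1+\frac{C\operatorname{ht}(c)}{\beta p}\Big)\le\frac{C'}\beta\max\Big(\beta,\frac1L,\frac1{\operatorname{ht}(c)}\Big).$$

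By (12) and (14), there is a constant $C_0\ge1$ such that, for all $z\in\mathcal R$ and $b\in\mathbb F_p^N$,

$$\Pr(cD_1+b\in A_z\mid z)\le(C_0\beta)^N+(C_0/L)^N+\big(C_0/\operatorname{ht}(c)\big)^N.\tag{18}$$

Now split the sum defining $\Delta_k$ according to $\max_i\operatorname{ht}(c_i)$.

At most $(6C_0)^{2k}$ coefficient vectors have this maximum at most $2C_0$. By (16) and (17), they contribute $o(1)$ to $\mathbb E_\Pi\Delta_k$.

For every other vector, apply (18) to a coefficient of largest height, conditioning on the other $D_i$. Grouping the heights into ranges $(2^jC_0,2^{j+1}C_0]$, the total contribution is at most

$$p^k(C_0\beta)^N+p^k(C_0/L)^N+\sum_{j\ge1}(3\cdot2^{j+1}C_0)^{2k}\,2^{-jN}.$$

The last sum tends to $0$. For the first two terms, note that

$$p=(\beta e^\delta)^{-N/(N-K)}=(Le^\delta)^{N/K}.$$

By (2), these terms equal $(C_0\beta^{1-o(1)})^N$ and $(C_0L^{-1+o(1)})^N$, and both tend to $0$. The same calculation and (12) give $p^k\alpha\to0$. This proves (13).

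### Step 6. Conclusion

By Lemma 1, (12) and (13), for every fixed $T$ and $n$,

$$\limsup_{N\to\infty}\frac{\mathbb E[\,|h-h_0|\,\mathbf 1_{\mathcal R}]}{P_{\rm ML}}\le e^{-T}+\frac{2T^n}{n!}.$$

Let $n\to\infty$ and then $T\to\infty$. With (12) and the choice of $\mathcal R$, this gives $\Pr(\mathcal E_2)\sim P_{\rm Poi}$.

Since $L^2/\log N\to\infty$,

$$\Pr(\mathcal E_1)=1-\big(1-2\bar\Phi(L/2\sigma)\big)^N\sim2N\bar\Phi(L/2\sigma).$$

Finally, on $\mathcal R$ we have $h\le(1+o(1))\min(1,\mu)$, a bound that depends only on $|z|$. By (B), on $\mathcal R$,

$$\Pr(\mathcal E_1\mid|z|)\le2Ne^{-L^2/8s_2^2}=o(1).$$

Hence $\Pr(\mathcal E_1\cap\mathcal E_2)=o(P_{\rm ML})$, and (3) follows. ∎
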